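\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{parskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainTheorem}{Theorem~\ref{main}}
\theoremstyle{definition}\newtheorem{mydef}[Theorem]{Definition}

\begin{document}

\title{A short proof of strong boundedness for split Chevalley groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trost proved that if a simply connected Chevalley group of rank at least $2$ over a commutative ring $R$ is boundedly generated by root elements, then its diameter with respect to any $k$ generating conjugacy classes is $O(k)$, provided $R/2R$ is finite in the cases ${\rm Sp}_4$ and $G_2$. We give a short proof of this theorem. It uses neither the classification of normal subgroups over rings nor model theory. Instead, a commutator with a highest root element extracts root elements from the big Bruhat cell, and Hilbert's basis theorem makes the resulting bounds uniform.
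\end{abstract}

\maketitle

\section{Introduction}

This paper is about generating Chevalley groups by conjugacy classes. If a subset $S$ normally generates a group $\Gamma$, let $\|\Gamma\|_S$ be the diameter of $\Gamma$ with respect to the conjugates of the elements of $S\cup S^{-1}$. Following K\k{e}dra, Libman and Martin \cite{KLM}, one calls $\Gamma$ \textit{strongly bounded} if, for finite $S$, this diameter can be bounded in terms of $|S|$ alone.

For ${\rm SL}_n$ with $n\geq3$ over rings of algebraic integers, bounds of this kind go back to work of Carter, Keller and Paige, presented by Morris \cite{Morris}. Bounds linear in $|S|$ were found in \cite{KLM} for ${\rm SL}_n$ over principal ideal domains, assuming bounded generation by elementary matrices. Trost \cite[Theorem~3.1]{Trost} then proved the following general statement, and our purpose is to give a simpler proof of it.

\begin{MainTheorem}
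Suppose that $\Phi$ is an irreducible root system of rank at least $2$, that $R$ is a commutative ring with $1$, and that $G(\Phi,R)$ is boundedly generated by root elements. For $\Phi=B_2$ and $\Phi=G_2$, suppose also that $R/2R$ is finite. Then there is $C(\Phi,R)\in\N$ such that every finite normally generating set $S$ satisfies
\[
\|G(\Phi,R)\|_S\leq C(\Phi,R)|S|.
\]
\end{MainTheorem}

By a theorem of Tavgen \cite{Tavgen}, the hypotheses hold for all rings of S-integers in number fields.

The difficulty is to write enough root elements as boundedly many conjugates of a given element. In \cite{Trost} this is done in three separate arguments. They apply G\"odel's compactness theorem to Abe's classification of normal subgroups \cite{Abe} and to the classifications of Costa and Keller for ${\rm Sp}_4$ \cite{CK1} and $G_2$ \cite{CK2}. Explicit formulas are available for particular types, through the reverse decomposition of unipotents of Preusser \cite{Preusser} and Vavilov \cite{Vavilov}. Sharper diameter bounds are known for particular rings \cite{TrostSp,TrostStab}.

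Our proof rests on one observation. Suppose a normal subgroup $N$ contains an element $h=uw_0p$ of the big Bruhat cell $Uw_0B$, and let $g$ be a root element for the highest root. Then $g$ commutes with $U$, so $hgh^{-1}$ commutes with $uU^-u^{-1}$. Hence $g$ itself commutes with $uU^-u^{-1}$ modulo $N$. As $g$ also commutes with $u$, the commutators so obtained can be read off from Chevalley's formula, and they lead straight back to the highest root. We apply this to the normal closure of the generic element over the noetherian domain $\Z[G]$ and then specialize. Apart from the commutator formula, the only inputs are the Bruhat decomposition over fields, the openness of the big cell, and Hilbert's basis theorem and Nullstellensatz.

Several of the ideas are borrowed. The outline, in which one first produces root elements from a level ideal and then applies bounded generation, is that of \cite{KLM,Trost}. The use of the generic element to obtain bounds independent of the ring is due to Stepanov \cite{StepanovLoc}. The closest predecessor of Section~\ref{sec_technical} is his proof \cite{StepanovNew} of the normal structure theorem, extended in \cite{SS}, which also decomposes the generic element in an open cell and clears denominators. That proof assumes invertible structure constants and relies on a separate theorem extracting root elements from parabolic subgroups. Working with the highest root lets us do without both. A universal construction of long root elements also appears in the work of Bunina and Makadiya \cite{BM} on triality groups over rings containing $1/6$. Finally, the commutation trick is a variant of the displacement argument familiar from \cite{BIP}, and Lemma~\ref{tits} is part of Tits' simplicity proof \cite{Tits}.

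Section~\ref{sec_definitions} fixes notation and states the textbook facts we use. In Section~\ref{sec_main} we formulate the technical result, Theorem~\ref{technical}, and deduce Theorem~\ref{main} from it. Section~\ref{sec_technical} proves Theorem~\ref{technical}. The closing remarks show that the condition on $R/2R$ can be dropped for noetherian rings.

\section{Definitions and basic facts}
\label{sec_definitions}

All rings are commutative with $1$. Commutators are written $(g,h):=ghg^{-1}h^{-1}$.

\begin{mydef}
Let $S$ be a subset of a group $\Gamma$. For $g\in\Gamma$, let $\|g\|_S\in\N_0\cup\{\infty\}$ be the least number of conjugates of elements of $S\cup S^{-1}$ with product $g$. We abbreviate $\|g\|_{\{A\}}$ to $\|g\|_A$. Put $\|\Gamma\|_S:=\sup_g\|g\|_S$, and let $\Delta_k(\Gamma)$ be the supremum of $\|\Gamma\|_S$ over all normally generating sets $S$ with $|S|\leq k$.
\end{mydef}

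This norm is subadditive and invariant under conjugation and inversion. In particular, $\|(g,h)\|_S\leq2\|g\|_S$.

\subsection{Chevalley groups}

Fix an irreducible root system $\Phi$ of rank at least $2$ and a choice of simple roots, and let $\chi$ be the highest root. We identify $B_2$ with $C_2$. If there is only one root length, all roots are called long. Let $G=G(\Phi,\cdot)$ be the simply connected Chevalley--Demazure group scheme. It is a closed subscheme of some ${\rm SL}_r$ over $\Z$. Its coordinate ring $\Z[G]$ is a finitely generated subring of the coordinate ring of the connected complex group, and hence a noetherian domain.

Let $B=TU$ be the standard Borel subgroup and $U^-$ the opposite of $U$. Let $w_0\in G(\Z)$ represent the longest element of the Weyl group $W$; this element sends $\chi$ to $-\chi$. We use the following facts.
\begin{enumerate}
\item[(G1)] For a field $F$, the group $G(F)$ is generated by root elements, and $B(F)$ is the Borel subgroup of a Tits system in $G(F)$ with Weyl group $W$ \cite[Chapters~3 and~5]{Steinberg}.
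\item[(G2)] The morphism $U\times B\to G$, $(u,p)\mapsto uw_0p$, is an open immersion of schemes over $\Z$ \cite[II.1.9]{Jantzen}. Its image is the \textit{big cell}.
\end{enumerate}

\subsection{Root elements}

The root elements $\eps_\phi(x)\in G(R)$, for $\phi\in\Phi$ and $x\in R$, are additive in $x$. If $\phi$ and $\psi$ have the same length, then $\eps_\phi(x)$ is conjugate to $\eps_\psi(\pm x)$. The elements $\eps_\beta(b)$ and $\eps_\gamma(a)$ commute if $\beta+\gamma\notin\Phi\cup\{0\}$. In particular, $U(R)$ centralizes $\eps_\chi(R)$ and $B(R)$ normalizes it.

Suppose that $\beta,\gamma$ is a base of $\Phi\cap(\Z\beta+\Z\gamma)$ with $|\beta|\geq|\gamma|$. According to the type of this subsystem, Chevalley's formula \cite[Chapter~3]{Steinberg} reads
\begin{equation}\label{chevalley}
(\eps_\beta(b),\eps_\gamma(a))=
\begin{cases}
\eps_{\beta+\gamma}(\pm ab)&\text{for }A_2,\\
\eps_{\beta+\gamma}(\pm ab)\,\eps_{\beta+2\gamma}(\pm a^2b)&\text{for }B_2,\\
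\eps_{\beta+\gamma}(\pm ab)\,\eps_{\beta+2\gamma}(\pm a^2b)\,\eps_{\beta+3\gamma}(*)\,\eps_{2\beta+3\gamma}(*)&\text{for }G_2.
\end{cases}
\end{equation}
The signs do not depend on $a$ and $b$, and the arguments marked $*$ will not matter.

\begin{mydef}
The group $G(R)$ is \textit{boundedly generated by root elements} if $G(R)=\eps_{\phi_1}(R)\cdots\eps_{\phi_n}(R)$ for some finite sequence of roots $\phi_1,\dots,\phi_n$.
\end{mydef}

\subsection{Level ideals}

Let $\Ad$ be the adjoint representation of $G$, written in a Chevalley basis.

\begin{mydef}
The \textit{level ideal} $l(A)$ of $A\in G(R)$ is the ideal of $R$ generated by the entries of the matrix $\Ad(A)-1$.
\end{mydef}

If $S$ normally generates $G(R)$, then
\begin{equation}\label{level}
\sum_{A\in S}l(A)=R.
\end{equation}
Indeed, modulo the left-hand side, $\Ad$ is trivial on $S$ and so on all of $G(R)$. But $\Ad(\eps_\chi(1))-1$ sends $X_{-\chi}$ to $H_\chi-X_\chi$, so one of its entries is a unit.

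\section{The technical result and the proof of Theorem~\ref{main}}
\label{sec_main}

In terms of $\Delta_k$, the theorem to be proved is the following.

\begin{Theorem}\label{main}
Let $G(\Phi,R)$ be boundedly generated by root elements, and let $R/2R$ be finite if $\Phi\in\{B_2,G_2\}$. Then there is $C(\Phi,R)\in\N$ with $\Delta_k(G(\Phi,R))\leq C(\Phi,R)k$ for all $k\in\N$.
\end{Theorem}

Put $q:=2$ if $\Phi=B_2$ and $q:=1$ otherwise. The next statement plays the role of \cite[Theorem~3.2]{Trost}. We prove it in Section~\ref{sec_technical}.

\begin{Theorem}\label{technical}
There is $L\in\N$, depending only on $\Phi$, with the following property. For every ring $R$ and every $A\in G(R)$ there is an ideal $I(A)$ of $R$ such that $l(A)\subset\sqrt{I(A)}$ and
\[
\|\eps_\chi(qx)\|_A\leq L\quad\text{for all }x\in I(A).
\]
\end{Theorem}

Two easy lemmas complete the deduction. The first passes from the highest root to the other roots.

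\begin{Lemma}\label{all_roots}
Let $S\subset G(R)$ satisfy $\|\eps_\chi(x)\|_S\leq M$ for all $x\in qR$. Put $Q:=2R$ if $\Phi\in\{B_2,G_2\}$ and $Q:=R$ otherwise. Then $\|\eps_\phi(x)\|_S\leq6M$ for all $\phi\in\Phi$ and $x\in Q$.
\end{Lemma}

\begin{proof}
By conjugacy, the hypothesis holds for all long roots, and it suffices to treat one short root. If short roots exist, choose adjacent simple roots $\beta$ and $\gamma$ with $\beta$ long and $\gamma$ short. For $x\in qR$, the commutator $z(a,x):=(\eps_\beta(x),\eps_\gamma(a))$ has norm at most $2M$.

If $\Phi\neq G_2$, then $Q=qR$ and $z(1,x)=\eps_{\beta+\gamma}(\pm x)\eps_{\beta+2\gamma}(\pm x)$. Since $\beta+2\gamma$ is long, the short root element $\eps_{\beta+\gamma}(x)$ has norm at most $3M$.

If $\Phi=G_2$, then $q=1$ and $V:=\eps_{\beta+3\gamma}(R)\eps_{2\beta+3\gamma}(R)$ is a normal subgroup of $U(R)$. Both roots involved are long, so the elements of $V$ have norm at most $2M$. The root groups of $\beta+\gamma$ and $\beta+2\gamma$ commute modulo $V$. Thus \eqref{chevalley} gives
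\begin{equation}\label{G2_identity}
z(1,x)z(-1,x)\in\eps_{\beta+2\gamma}(\pm2x)V,
\end{equation}
and the short root element $\eps_{\beta+2\gamma}(2x)$ has norm at most $6M$.
\end{proof}

The second lemma is the only place where bounded generation enters. Its first step is the rearrangement used in \cite[Lemma~3.4]{Trost}.

\begin{Lemma}\label{finite_index}
Let $G(R)$ be boundedly generated by root elements and let $Q$ be an ideal of finite index in $R$. Then there is $m\in\N$ with the following property. If $S$ normally generates $G(R)$ and $\|\eps_\phi(x)\|_S\leq M$ for all $\phi\in\Phi$ and $x\in Q$, then $\|G(R)\|_S\leq m(M+1)$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the set of all conjugates of the $\eps_\phi(x)$ with $\phi\in\Phi$ and $x\in Q$. It contains $1$, is closed under inversion, and generates a normal subgroup $N$. Write $G(R)=\eps_{\phi_1}(R)\cdots\eps_{\phi_n}(R)$, choose a finite set $X$ with $R=Q+X$, and put $Y:=\eps_{\phi_1}(X)\cdots\eps_{\phi_n}(X)$. We have $\eps_{\phi_i}(R)\subset\Sigma\,\eps_{\phi_i}(X)$, and $\Sigma$ is invariant under conjugation. Therefore $G(R)=\Sigma^nY$.

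It follows that $|G(R)/N|\leq|Y|$ and $N=\Sigma^n(Y\cap N)$. As $Y$ is finite, there is $m\geq|Y|$ with $N=\Sigma^m$. This number does not depend on $S$.

The conjugates of the elements of $S$ generate $G(R)/N$, a group of order at most $m$. So every element of $G(R)$ is a product of at most $m$ of these conjugates and an element of $\Sigma^m$. Its norm is therefore at most $m+mM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ normally generate $G(R)$, with $|S|\leq k$. By \eqref{level} and Theorem~\ref{technical}, the ideal $\sum_{A\in S}I(A)$ has radical $R$ and so equals $R$. Hence $\|\eps_\chi(x)\|_S\leq Lk$ for all $x\in qR$. The ideal $Q$ of Lemma~\ref{all_roots} has finite index by hypothesis, so the two lemmas give
\[
\|G(R)\|_S\leq m(6Lk+1)\leq m(6L+1)k.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{technical}}
\label{sec_technical}

We first show that a normal subgroup meeting the big cell contains root elements. Next we recall why normal subgroups over fields do meet the big cell. Then we apply both facts to the generic element.

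\subsection{Root elements from the big cell}

\begin{Proposition}\label{extraction}
Let $D$ be a domain, $0\neq d\in D$, and $N$ a normal subgroup of $G(D)$. Suppose that $N$ contains an element $h=uw_0p$ with $u\in U(D[1/d])$ and $p\in B(D[1/d])$. Then $\eps_\chi(qd^jD)\subset N$ for some $j\in\N$.
\end{Proposition}

\begin{proof}
We compute in $G(K)$, where $K$ is the fraction field of $D$. For each root $\phi$, the entries of $u\eps_\phi(t)u^{-1}-1$ are polynomials in $t$ over $D[1/d]$ without constant term. So there is a positive power $s$ of $d$ such that
\[
u\eps_\phi(a)u^{-1}\in G(D)\quad\text{for all }\phi\in\Phi\text{ and }a\in sD.
\]
Consequently $H:=u^{-1}Nu$ is normalized by all $\eps_\phi(a)$ with $a\in sD$. Since $u$ centralizes $\eps_\chi(K)$, it is enough to prove that $\eps_\chi(qs^6D)\subset H$.

Let $\alpha$ be a simple root not orthogonal to $\chi$. For $a\in sD$ and $b\in D$, consider the elements
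\[
g:=\eps_\chi(b)\quad\text{and}\quad g':=u\eps_{-\alpha}(a)u^{-1}
\]
of $G(D)$. The conjugate $hgh^{-1}$ lies in $u\eps_{-\chi}(K)u^{-1}$. It commutes with $g'$, because $-\chi-\alpha$ is neither a root nor zero. As $h\in N$, it follows that $g$ commutes with $g'$ modulo $N$, that is, $(g,g')\in N$. Conjugating by $u^{-1}$, which fixes $g$, we obtain
\begin{equation}\label{key}
y(a,b):=(\eps_\chi(b),\eps_{-\alpha}(a))\in H\quad\text{for all }a\in sD,\ b\in D.
\end{equation}
The rest is an application of \eqref{chevalley}. The extended Dynkin diagrams \cite[Plates]{Bourbaki} show that $\alpha$ is long unless $\Phi=C_\ell$.

\textbf{Case 1.} $\Phi\neq C_\ell$. Then $\chi$ and $\alpha$ span a subsystem $A_2$ of long roots, and $y(s,b)=\eps_{\chi-\alpha}(\pm sb)$. Hence $H$ contains $(y(s,b),\eps_\alpha(s))=\eps_\chi(\pm s^2b)$ for all $b\in D$, as required.

\textbf{Case 2.} $\Phi=C_\ell$ with $\ell\geq2$. In the usual coordinates, $\chi=2e_1$, $\alpha=e_1-e_2$ and
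\[
y(a,b)=\eps_{e_1+e_2}(\pm ab)\,\eps_{2e_2}(\pm a^2b),
\]
where the two factors commute. If $\ell=2$, then $H$ contains
\begin{equation}\label{B2_identity}
y(s,b)\,y(-s,-b)=\eps_{e_1+e_2}(\pm2sb).
\end{equation}
If $\ell\geq3$, then $\eps_{e_3-e_1}(s)$ commutes with the second factor of $y(s,b)$, and $H$ contains
\[
\bigl((y(s,b),\eps_{e_3-e_1}(s)),\eps_{e_1-e_3}(s)\bigr)=\bigl(\eps_{e_2+e_3}(\pm s^2b),\eps_{e_1-e_3}(s)\bigr)=\eps_{e_1+e_2}(\pm s^3b).
\]
In both situations $\eps_{e_1+e_2}(qs^3D)\subset H$. Cancelling the first factor of $y(s,qs^2b)$ now gives $\eps_{2e_2}(qs^4D)\subset H$. Thus $H$ contains
\[
(\eps_{2e_2}(qs^4b),\eps_\alpha(s))=\eps_{e_1+e_2}(\pm qs^5b)\,\eps_\chi(\pm qs^6b),
\]
and cancelling the first factor once more gives $\eps_\chi(qs^6D)\subset H$.
\end{proof}

\subsection{Normal subgroups over fields}

The following lemma is classical; see \cite{Tits} and \cite[Chapter~IV, \S2.7]{Bourbaki}. Unlike the simplicity theorem, it has no exceptions over small fields. We include the proof.

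\begin{Lemma}\label{tits}
Let $F$ be a field and $N$ a normal subgroup of $G(F)$ with $\Ad(N)\neq1$. Then $N$ meets $w_0B(F)$.
\end{Lemma}

\begin{proof}
We omit $F$ from the notation. If $N\subset B$, then $N\subset B\cap w_0Bw_0^{-1}=T$ and $(N,U)\subset T\cap U=1$. All roots are then trivial on $N$, contradicting $\Ad(N)\neq1$.

So the subgroup $NB$ strictly contains $B$. By (G1) it equals $BW_JB$, where $W_J$ is generated by a non-empty set $J$ of simple reflections. Let $\sigma\in J$, and let $\tau$ be a simple reflection not commuting with $\sigma$. Then $\tau\sigma\tau$ is a reduced word. The normal subgroup $N$ meets $B\sigma B$, so it meets $\tau B\sigma B\tau^{-1}\subset B\tau\sigma\tau B$. Hence $\tau\sigma\tau\in W_J$, which forces $\tau\in J$. As the Dynkin diagram is connected, $W_J=W$. Therefore $w_0\in NB$.
\end{proof}

\subsection{The generic element}

Put $\Lambda:=\Z[G]$. An element $A\in G(R)$ is the same thing as a ring homomorphism $f_A:\Lambda\to R$. The \textit{generic element} $\mathcal A\in G(\Lambda)$ is the one given by the identity of $\Lambda$, so that the map $G(\Lambda)\to G(R)$ induced by $f_A$ sends $\mathcal A$ to $A$.

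\begin{proof}[Proof of Theorem~\ref{technical}]
Let $t$ be an indeterminate, let $N$ be the normal closure of $\mathcal A$ in $G(\Lambda[t])$, and put
\[
I:=\{a\in\Lambda\mid\eps_\chi(qat)\in N\}.
\]
This is an additive subgroup of $\Lambda$. It is an ideal, because for $c\in\Lambda$ the substitution $t\mapsto ct$ fixes $\mathcal A$ and therefore maps $N$ into itself.

We claim that $l(\mathcal A)\subset\sqrt I$. By the Nullstellensatz for finitely generated $\Z$-algebras \cite[Theorem~4.19]{Eisenbud}, the ideal $\sqrt I$ is the intersection of the maximal ideals containing $I$. So let $\m$ be a maximal ideal of $\Lambda$ with $l(\mathcal A)\not\subset\m$. We must show that $I\not\subset\m$.

Put $F:=\Lambda/\m$. Root elements lift to $G(\Lambda)$, so $G(\Lambda)\to G(F)$ is onto by (G1). The image of $N\cap G(\Lambda)$ is thus normal in $G(F)$. It contains the image of $\mathcal A$, on which $\Ad$ is non-trivial. By Lemma~\ref{tits}, some $h\in N\cap G(\Lambda)$ reduces to an element of $w_0B(F)$. By (G2), the preimage of the big cell under $h:\operatorname{Spec}\Lambda\to G$ is an open neighbourhood of $\m$. Hence there is $d\in\Lambda\setminus\m$ with
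\[
h\in U(\Lambda[1/d])\,w_0\,B(\Lambda[1/d]).
\]
Proposition~\ref{extraction} for the domain $D=\Lambda[t]$ yields $\eps_\chi(qd^jt)\in N$ for some $j$. So $d^j\in I\setminus\m$, and the claim is proved.

As $\Lambda$ is noetherian, $I$ has finitely many generators $a_1,\dots,a_n$. Each $\eps_\chi(qa_it)$ is a product of some number $L_i$ of conjugates of $\mathcal A^{\pm1}$ in $G(\Lambda[t])$. The sum $L:=L_1+\dots+L_n$ depends only on $\Phi$.

Now let $A\in G(R)$ and define $I(A):=f_A(I)R$. The claim gives
\[
l(A)=f_A(l(\mathcal A))R\subset\sqrt{I(A)}.
\]
Any $x\in I(A)$ has the form $\sum_if_A(a_i)r_i$ with $r_i\in R$. Extend $f_A$ to $\Lambda[t]$ by $t\mapsto r_i$ and apply it to the expression for $\eps_\chi(qa_it)$. This shows that $\|\eps_\chi(qf_A(a_i)r_i)\|_A\leq L_i$. Multiplying over $i$, we get $\|\eps_\chi(qx)\|_A\leq L$.
\end{proof}

\section*{Closing remarks}

As in \cite{Trost}, the constant $L$ is not explicit. Here the reason is the appeal to Hilbert's basis theorem.

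On the other hand, the proof shows that the number $2$ matters only because it is a value of the polynomial $v^2-v$. For $\Phi\in\{B_2,G_2\}$, finiteness of $R/2R$ in Theorem~\ref{main} can be replaced by the following weaker condition: \textit{for some $v_1,\dots,v_n\in R$, the ideal $Q:=\sum_i(v_i^2-v_i)R$ has finite index.} To see this, replace \eqref{G2_identity} and \eqref{B2_identity} by
\begin{align*}
z(v,x)\,z(1,-vx)&\in\eps_{\beta+2\gamma}(\pm(v^2-v)x)V,\\
y(vs,b)\,y(s,-v^2b)&=\eps_{e_1+e_2}(\pm(v^2-v)sb).
\end{align*}
For $B_2$, the second identity proves Proposition~\ref{extraction} with $q=v^2-v$ for any $v\in D$. Using the polynomial ring $\Lambda[t,v]$ in place of $\Lambda[t]$, we then get Theorem~\ref{technical} with $q=v^2-v$ for all $v\in R$ at once. For $G_2$ we keep $q=1$ and use the first identity. In both types, the proof of Lemma~\ref{all_roots} gives $\|\eps_\phi(x)\|_S\leq6L|S|$ for all roots $\phi$, all $x\in(v^2-v)R$ and all finite normally generating sets $S$. So the bound $6nL|S|$ holds for $x\in Q$, and Lemma~\ref{finite_index} applies.

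Every noetherian ring satisfies the weaker condition. Indeed, the ideal generated by all elements $v^2-v$ is generated by finitely many of them, and the quotient by it is a noetherian Boolean ring, hence finite. So for noetherian rings of any characteristic, bounded generation by root elements alone implies the conclusion of Theorem~\ref{main}.

\end{document}
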